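\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{prob}[thm]{Problem}
\newtheorem{exam}{Example}[section]
\numberwithin{equation}{section}

\newcommand \inv{^{-1}}
\newcommand \setm{\setminus}
\newcommand \bbZ{\mathbb{Z}}
\newcommand \bbF{\mathbb{F}}
\newcommand \lcm{\operatorname{lcm}}
\newcommand \act[2]{{}^{#1}#2}

\begin{document}

\title[Critical Multary Quasigroups]{Critical Multary Quasigroups: \\ A Classification by Necklaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A multary quasigroup is \emph{critical} if it does not factor, in any order of its variables, although it does factor whenever one variable is fixed. Critical quasigroups are the obstacle to induction on the arity of irreducible quasigroups. Krotov found examples of even arity and order divisible by $4$, and Krotov and Potapov showed that there are none of prime order. The other cases, among them every odd arity, were left open. We classify the finite critical quasigroups of every arity $n\geq5$. Each is a \emph{necklace}, possibly with a pendant: it is defined by an alternating product in two normal subgroups of a finite group. From this we determine exactly which orders occur. For odd $n$ they are the orders of the nonabelian groups with nontrivial center. For even $n$ they are the even numbers from $4$ on, together with an explicit set of odd numbers. The proof applies the principle behind Zaslavsky's biased expansions, that crossing chords force a group, to chords that exist only in minors.
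\end{abstract}

\maketitle
\tableofcontents


\section{Irreducibility and retracts}\label{intro}

An \emph{$n$-ary quasigroup} of \emph{order} $q$ is an operation $f$ on a $q$-element set such that any $n$ of the values in $x_0=f(x_1,\ldots,x_n)$ determine the last one. It is \emph{reducible} if, after a permutation of the arguments,
$$
f(x_1,\ldots,x_n)=g(h(x_1,\ldots,x_k),x_{k+1},\ldots,x_n)
$$
for quasigroups $g$ and $h$ with $1<k<n$. Fixing some of $x_0,\ldots,x_n$ leaves a quasigroup of smaller arity in the remaining variables, called a \emph{retract}. For $n\geq4$ we call $f$ \emph{critical} if it is irreducible and all its $(n-1)$-ary retracts are reducible. All orders in this article are finite and at least $2$.


\subsection{The problem}\label{problem}

Every multary quasigroup is a composition of irreducible ones, and the natural way to study an irreducible one is to pass to an irreducible retract. The classification of the quasigroups of order $4$ \cite{KP4} is an induction of this kind. One therefore wants to know when the arity can be lowered by just one. The critical quasigroups are the exceptions. They play the part that wheels play among $3$-connected graphs \cite{Tutte}.

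Here is what was known. Krotov \cite{Kred} and Krotov and Potapov \cite{KP} proved that the arity can always be lowered by one or by two. Krotov \cite{Kirr} constructed critical quasigroups of every even arity $n\geq4$ and every order divisible by $4$. There are none of prime order \cite{KP}. Bespalov and Krotov \cite{BK} examined the corresponding question for edge-weighted graphs, which encode quasigroups built from quadratic forms modulo an integer, and they found exceptions only for an even modulus. These papers leave open whether a critical quasigroup can have odd arity, and whether it can have a composite order that is not divisible by $4$. We know of no later answer to either question.

Both answers are affirmative, and we can say exactly when. A \emph{Frobenius pair} $(d,s)$ consists of a prime power $d>1$ and a prime $s$ that divides $d-1$.

\begin{thm}[Orders]\label{T:orders}
Let $n\geq5$.
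\begin{enumerate}
\item[(a)] For odd $n$, a critical $n$-ary quasigroup of order $q$ exists if and only if $q$ is divisible by the cube of a prime or is a proper multiple of $ds$ for some Frobenius pair $(d,s)$. Equivalently, some nonabelian group of order $q$ has nontrivial center.
\item[(b)] For even $n$, one exists if and only if $q$ is even and at least $4$, or $q$ is divisible by the cube of a prime, or $q$ is divisible by $de\lcm(s,t)$ for two Frobenius pairs $(d,s)$ and $(e,t)$, which may be equal.
\end{enumerate}
The conditions in \textup{(b)} are also sufficient when $n=4$.
\end{thm}

The orders in (a) begin $8,12,16,18,20,24,27$. The odd orders in (b) begin $27,81,125,135,147$. Neither list contains the other, since $6$ occurs only in even arity and $63$ only in odd arity.


\subsection{Necklaces}\label{neckintro}

Theorem \ref{T:orders} comes from a description of all the critical quasigroups. We identify a quasigroup with the set of solutions $(x_0,\ldots,x_n)$ of its equation. Two such sets are \emph{isomorphic} if they differ by a permutation of the coordinates and a relabelling of the symbols in each coordinate.

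Let $P=GH$ be a finite group, where $G$ and $H$ are normal subgroups of order $q$. Write $G_j=G$ for odd $j$ and $G_j=H$ for even $j$. Fix a \emph{length} $m$ and an automorphism $\sigma$ of $P$ with $\sigma(G_j)=G_{j+m}$. Thus $\sigma$ preserves the two subgroups if $m$ is even and exchanges them if $m$ is odd. The \emph{$\sigma$-class} of $y\in P$ is
$$
\{u\inv y\,\sigma(u): u\in P\}.
$$
A \emph{clasp} is a union $Y$ of $\sigma$-classes that meets every coset of $G$, and every coset of $H$, in exactly one element. Its \emph{necklace} is
$$
\{(x_1,\ldots,x_m)\in G_1\times\cdots\times G_m : x_1x_2\cdots x_m\in Y\}.
$$
This is a quasigroup of arity $m-1$ and order $q$. We call its coordinates \emph{beads}.

It can happen that every $\sigma$-class is a clasp. Then there are $q$ classes, and we may adjoin the class of $x_1\cdots x_m$ as one more coordinate. The result, a quasigroup of arity $m$, is a \emph{necklace with pendant}.

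\begin{thm}[Structure]\label{T:structure}
For $n\geq5$, an $n$-ary quasigroup is critical if and only if it is isomorphic to one of the following.
\begin{enumerate}
\item[(A)] A necklace of length $n+1$ in which $[G,H]\neq1$ and the clasp is not a coset of a subgroup.
\item[(B)] For odd $n$, a necklace of length $n$ with pendant, in which $[G,H]\neq1$ and every $\sigma$-class is a coset of a subgroup.
\end{enumerate}
In type \textup{(A)} one may assume that $1\in Y$, that $\sigma$ is the identity and $Y$ is central if the length is even, and that $Y$ is a single $\sigma$-class if the length is odd.
\end{thm}


\subsection{Chords in minors}\label{method}

The method comes from Zaslavsky \cite{Zas}. He regards an $n$-ary quasigroup as a \emph{biased expansion} of a circle with $n+1$ edges. The edges are the variables, their lifts are the symbols, and the balanced circles are the solutions. A factorization extends the expansion to a chord. When the chords make the graph $3$-connected, the expansion must come from a group; two crossing chords in a quadrilateral already suffice.

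A critical quasigroup has no chord, however its variables are ordered. But it acquires one whenever a lifted edge is contracted, that is, whenever a variable is fixed. We show that such conditional chords are arranged around a circle and that they cross. So groups appear in the minors. The groups turn out not to depend on the minor, and changing the minor makes them act on each other. Carrying them once around the circle produces $\sigma$ and the clasp.

Two other borrowings should be named. The graph in Section \ref{circle} is modelled on the indecomposability graph of a binary relational structure \cite{BI}, which underlies the classification of critically indecomposable structures by Schmerl and Trotter \cite{ST}. The group $P$ in Section \ref{groups} is the Peiffer product of two groups that act on each other; see \cite{GH}.


\subsection{Overview}\label{ov}

The main steps are these.
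\begin{itemize}
\item The quasigroups of types (A) and (B) are critical (Propositions \ref{P:neck} and \ref{P:pendant}).
\item A critical quasigroup has a circle of conditional chords (Proposition \ref{P:circle}).
\item Along that circle it is a necklace (Proposition \ref{P:fibers}).
\item Necklaces of type (A) exist in all the stated orders (Section \ref{exist}), and critical quasigroups exist in no others (Section \ref{nonexist}).
\end{itemize}
For $n=4$ we give examples but no classification; see Section \ref{ps}.


\section{Preliminaries}\label{prelim}

\subsection{Hypercubes and blocks}\label{blocks}

Let $V$ be a set of $N$ \emph{coordinates}, each with an alphabet $Q_i$ of size $q$. For $A\subseteq V$ put $Q_A=\prod_{i\in A}Q_i$. A \emph{hypercube} is a set $M\subseteq Q_V$ in which any values of any $N-1$ coordinates have exactly one completion. Hypercubes are the solution sets of quasigroups of arity $N-1$. In particular, two points of $M$ never differ in exactly one coordinate.

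The \emph{fiber} over $z\in Q_{V\setm A}$ is the retract $\{x\in Q_A:(x,z)\in M\}$. A \emph{slice} $M[i,a]$ is the retract obtained by fixing the single coordinate $x_i=a$.

We call $A$ a \emph{block} if any two fibers in $Q_A$ are equal or disjoint. Equivalently, the \emph{rectangle rule} holds:
$$
(x,z),\ (x',z),\ (x,z')\in M \implies (x',z')\in M
$$
for $x,x'\in Q_A$ and $z,z'\in Q_{V\setm A}$. The complement of a block is a block, and a block meets the coordinate set of any retract in a block of that retract. A \emph{split} is a block with $2\leq|A|\leq N-2$. The fibers of a split partition $Q_A$ into $q$ classes, and likewise for the complement. Labelling the classes gives
$$
M=\{x: g(x_A)=h(x_{V\setm A})\}
$$
with quasigroups $g$ and $h$. The converse is clear. Thus $M$ is reducible exactly when it has a split, which is the criterion of Belousov and Sandik \cite{BelSand}.

\begin{lem}[Conditional Chord]\label{L:cond}
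Let $N\geq5$. Suppose $\{j,k\}$ is a block of $M[i,a]$ for every $a$, and let $\Pi(a)$ be the partition of $Q_j\times Q_k$ into the fibers of that slice.
\begin{enumerate}
\item[(a)] If $\Pi(a)$ is independent of $a$, then $\{j,k\}$ is a split of $M$.
\item[(b)] If a split $A$ of $M$ contains $j$ and $k$ but not $i$, then $\Pi(a)$ is independent of $a$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is immediate. For (b), take two pairs in one class of $\Pi(a)$. They extend to points $(x,z)$ and $(x',z)$ of $M$ that differ only at $j$ and $k$, where $x,x'\in Q_A$ and $z_i=a$. Given $a'$, there is a point $(x,z')\in M$ with $z'_i=a'$, because $|V\setm A|\geq2$. By the rectangle rule $(x',z')\in M$. So the two pairs lie in one class of $\Pi(a')$.
\end{proof}


\subsection{Two quoted theorems}\label{quoted}

The first is the case $K_4$ of the theorem that a biased expansion of a $3$-connected graph is a group expansion \cite[Theorems 4.1 and 8.2 of the 2004 version]{Zas}. This case is Belousov's theorem of generalized associativity \cite{ABH}.

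\begin{thm}[Crossing Chords]\label{T:cross}
Suppose a hypercube on the coordinates $1,2,3,4$ has the splits $\{1,2\}$ and $\{2,3\}$. Then there are bijections $\theta_i$ from the alphabets to a group such that the hypercube is defined by $\theta_1(x_1)\theta_2(x_2)\theta_3(x_3)=\theta_4(x_4)$.
\end{thm}

\begin{thm}[Krotov and Potapov \cite{KP}]\label{T:KP}
An irreducible $n$-ary quasigroup with $n\geq4$ has an irreducible retract of arity $n-1$ or $n-2$.
\end{thm}


\subsection{Frobenius pairs}\label{frob}

A Frobenius pair $(d,s)$ gives a nonabelian group $\bbF_d\rtimes\bbZ_s$, in which $\bbZ_s$ acts by scalars. We need a standard converse.

\begin{lem}\label{L:frob}
\begin{enumerate}
\item[(a)] Let $p\neq s$ be primes. If an element $x$ of $s$-power order acts nontrivially on a finite abelian $p$-group $S$, then $(|[S,x]|,s)$ is a Frobenius pair.
\item[(b)] If $K$ is a nonabelian group of cube-free order, there is a Frobenius pair $(e,t)$ such that $e$ divides $|K'|$ and $t$ divides $|K|$.
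\end{enumerate}
\end{lem}

\begin{proof}
(a) By Fitting's decomposition, $S=[S,x]\times C_S(x)$. So every orbit of $x$ on the nonidentity elements of $[S,x]$ has size divisible by $s$.

(b) The Sylow subgroups of $K$ are abelian. If each were central in its normalizer, Burnside's transfer theorem would give a normal complement for every prime. Then $K$ would be nilpotent, hence abelian. So some Sylow $p$-subgroup $S$ is normalized but not centralized by an element $x$ of $t$-power order, where $t\neq p$. Apply (a), noting that $[S,x]\leq K'$.
\end{proof}


\section{Necklaces (sufficiency)}\label{neck}

Throughout this section the length is $m\geq5$.

\begin{prop}\label{P:neck}
Every slice of a necklace is reducible. The necklace itself is irreducible if and only if $[G,H]\neq1$ and $Y$ is not a coset of a subgroup.
\end{prop}

\begin{prop}\label{P:pendant}
A necklace with pendant is critical if and only if $[G,H]\neq1$ and every $\sigma$-class is a coset of a subgroup.
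\end{prop}

We begin with some remarks that apply with or without a pendant. As $x_j$ runs through $G_j$, the product $w=x_1\cdots x_m$ runs once through a coset of $G_j$. That is why we have a hypercube. The product
\begin{equation}\label{E:rotate}
x_2\cdots x_m\,\sigma(x_1)=x_1\inv w\,\sigma(x_1)
\end{equation}
lies in the $\sigma$-class of $w$. Therefore \emph{rotation}, which replaces $(x_1,\ldots,x_m)$ by $(x_2,\ldots,x_m,\sigma(x_1))$, is an isomorphism onto the necklace in which $G$ and $H$ have changed places. We read the beads modulo $m$.

Fix $x_2=a$. Then $x_1ax_3=(x_1\cdot ax_3a\inv)a$, and the other coordinates determine the element $x_1\cdot ax_3a\inv$ of $G$. So $\{1,3\}$ is a split of the slice. Its partition is independent of $a$ exactly when $[G,H]=1$. By rotation we have, for every bead $i$:
\begin{equation}\label{E:beads}
\begin{gathered}
\text{$\{i-1,i+1\}$ is a split of each slice $x_i=a$,}\\
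\text{and its partition varies with $a$ if and only if $[G,H]\neq1$.}
\end{gathered}
\end{equation}
In particular, if $[G,H]=1$ the hypercube is reducible, by Lemma \ref{L:cond}(a).

\begin{lem}\label{L:boundary}
Suppose $[G,H]\neq1$ and there is a split. Then, after rotation, beads $1,2$ are on one side of it, while beads $3,4$ and the pendant, if any, are on the other.
\end{lem}

\begin{proof}
Both sides contain beads. By \eqref{E:beads} and Lemma \ref{L:cond}(b), no bead is separated from both its neighbors. So every maximal run of beads on one side has length at least two. Take the end of a run on a side that does not contain the pendant.
\end{proof}

\begin{lem}\label{L:coset}
If a clasp $Y$ is a left coset of a subgroup $R$, then $R$ is normal, and $G$ and $H$ map bijectively onto $P/R$.
\end{lem}

\begin{proof}
We have $R=Y\inv Y$ and $Y=u\inv Y\sigma(u)$, so $R=\sigma(u)\inv R\,\sigma(u)$ for every $u$. Like $Y$, the subgroup $R$ is a transversal of $G$ and of $H$.
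\end{proof}

\begin{proof}[Proof of Proposition \ref{P:neck}]
The slices are reducible by \eqref{E:beads}. If $Y$ is a coset of $R$, the necklace is an iterated product in $P/R$, so it is reducible.

Conversely, suppose $[G,H]\neq1$ and there is a split. Rotate as in Lemma \ref{L:boundary} and set $x_5=\cdots=x_m=1$. Each of $x_1x_2$ and $x_3x_4$ ranges over all of $P$. Hence the relation $uu'\in Y$ on $P\times P$ obeys the rectangle rule. For $y_0,y,y'\in Y$, the pairs $(y_0,1)$, $(y,1)$, and $(y_0,y_0\inv y')$ are in this relation. It follows that $yy_0\inv y'\in Y$. So $Y$ is a coset.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:pendant}]
We may assume $[G,H]\neq1$. The slices at beads are reducible. The slices at the pendant are the necklaces of the $\sigma$-classes, and by Proposition \ref{P:neck} they are reducible exactly when the classes are cosets. It remains to show that there is no split.

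Suppose there is one. Rotate as in Lemma \ref{L:boundary} and set $x_5=\cdots=x_m=1$. The fibers in the coordinates $1,2$ have the form $x_1x_2\in Yu\inv$, where $Y$ is any $\sigma$-class and $u\in P$. So these translates are pairwise equal or disjoint. Let $R$ be the class of $1$. For $y\in Y$ the set $Yy\inv$ contains $1$, so it equals $R$. Therefore $R$ is a subgroup and the classes are its cosets. It is normal by Lemma \ref{L:coset}.

Since $u\inv\sigma(u)\in R$, the automorphism $\sigma$ is trivial modulo $R$. The $\sigma$-classes thus map onto the conjugacy classes of $P/R$, which are consequently single elements. So $P/R$ is abelian and $[G,H]\leq R\cap G=1$, a contradiction.
\end{proof}


\section{The circle (conditional chords)}\label{circle}

In this section and the next, $M$ is a critical hypercube on a set $V$ of $N\geq6$ coordinates.

\begin{prop}\label{P:circle}
There is a cyclically ordered set $C=\{1,\ldots,m\}\subseteq V$, with $m\geq5$, such that $\{i-1,i+1\}$ is a split of $M[i,a]$ for all $i\in C$ and $a\in Q_i$. If $m$ is odd, then $N\leq m+1$.
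\end{prop}

\begin{proof}
Suppose the retract given by $x_i=a$ and $x_j=b$ is irreducible. The slice $M[i,a]$ has a split, which must cease to be a split when $x_j$ is fixed. So one side of it is a pair $\{j,k\}$, and the slice is defined by an equation $g(x_j,x_k)=h(x_B)$. Fixing $x_j$ or $x_k$ at any value gives a copy of one and the same hypercube, $y=h(x_B)$. Fixing a coordinate in $B$ leaves $\{j,k\}$ a split, since $|B|\geq3$. We conclude:
\begin{quote}
the irreducible slices of $M[i,a]$ are precisely those in the coordinates $j$ and $k$, at all values, and $\{j,k\}$ is a split of $M[i,a]$.
\end{quote}
In particular, irreducibility of the retract does not depend on $b$. By symmetry it does not depend on $a$ either.

Join $i$ to $j$ when these retracts are irreducible. The resulting graph on $V$ has an edge, by Theorem \ref{T:KP}. Every node that is not isolated has exactly two neighbors, and they form a split of each slice at that node. Let $C$ be a circle of the graph, and let $m\geq3$ be its length.

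Write $\Pi_i(a)$ for the partition of $Q_{i-1}\times Q_{i+1}$ that belongs to $M[i,a]$. Each of its classes is the graph of a bijection. By Lemma \ref{L:cond}(a),
\begin{equation}\label{E:varies}
\Pi_i(a) \text{ is not independent of } a.
\end{equation}
If $m=4$, then $\Pi_1(a)$ and $\Pi_3(b)$ both consist of the fibers in the coordinates $2,4$ of the retract $x_1=a$, $x_3=b$. So they are equal for all $a$ and $b$, contrary to \eqref{E:varies}.

A \emph{move at $i$} replaces $(x_{i-1},x_{i+1})$ by any pair in the same class of $\Pi_i(x_i)$. It can give either of the two coordinates any desired value. Moves depend only on $x_C$, and they preserve every fiber of $M$ in $Q_C$.

Let $m$ be odd. In the list $1,3,\ldots,m,2,4,\ldots,m-1$, each two consecutive entries are the coordinates altered by some move. Given two points of a fiber, we can change the first by moves so that it agrees with the second in each coordinate of the list in turn. The last coordinate then agrees automatically. Thus
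\begin{equation}\label{E:orbit}
\text{for odd $m$, each fiber in $Q_C$ is a single orbit of the moves.}
\end{equation}
Orbits are equal or disjoint, so $C$ is a block. As $M$ has no split, $N\leq m+1$. This also excludes $m=3$.
\end{proof}


\section{Groups around the circle (crossing chords)}\label{groups}

We keep $C$, the partitions $\Pi_i(a)$, and the moves, and we fix a base point $o\in M$. If $V=C$, the only fiber in $Q_C$ is $M$ itself.

\begin{prop}\label{P:fibers}
The alphabets of $C$ can be labelled so that all fibers of $M$ in $Q_C$ are necklaces of length $m$ with the same $P$, $G$, $H$, and $\sigma$. Moreover, $[G,H]\neq1$ and $o_C=(1,\ldots,1)$.
\end{prop}

The proof takes three lemmas.

\begin{lem}[Groups]\label{L:groups}
Each $Q_j$, $j\in C$, has a group structure with identity $o_j$ such that the classes of $\Pi_i(a)$ are the level sets of
$$
x_{i-1}\cdot\alpha_i(a)(x_{i+1}),
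$$
for an isomorphism $\alpha_i(a):Q_{i+1}\to Q_{i-1}$.
\end{lem}

\begin{proof}
Suppose a partition of $X\times X'$ consists of the level sets of $\theta(x)\theta'(x')$, where $\theta$ and $\theta'$ are bijections to a group that send given base points to $1$. Then the partition and the base points determine the group structures pulled back to $X$ and $X'$. Indeed, the first row and the first column identify the classes with $X$ and with $X'$, and the partition then becomes the multiplication table.

Now take $j\in C$. Fix $x_{j-1}=a$ and $x_{j+1}=b$. Leave free the coordinates $j-2$, $j$, $j+2$, and one more, and fix the rest. This is possible because $m\geq5$ and $N\geq6$. The retract has the crossing splits $\{j-2,j\}$ and $\{j,j+2\}$, with partitions $\Pi_{j-1}(a)$ and $\Pi_{j+1}(b)$. By Theorem \ref{T:cross}, these consist of the level sets of
$$
\theta_{j-2}(x_{j-2})\,\theta_j(x_j) \quad\text{and}\quad \theta_j(x_j)\,\theta_{j+2}(x_{j+2}),
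$$
respectively, computed in one group. We may assume that the three bijections send the base points to $1$. For this, first move a constant from the left of $\theta_j$ to the right of $\theta_{j-2}$, and then multiply $\theta_{j-2}$ on the left and $\theta_{j+2}$ on the right by constants.

Thus $\Pi_{j-1}(a)$ and $\Pi_{j+1}(b)$ determine the same group structure on $Q_j$. Since $a$ and $b$ are arbitrary, that structure depends on neither. Finally, $\alpha_{j+1}(b)=\theta_j\inv\theta_{j+2}$ is the required isomorphism.
\end{proof}

We now unroll the circle. Let the indices range over $\bbZ$, with $Q_j$ and $\alpha_j$ periodic modulo $m$. Put $G=Q_1$ and $H=Q_2$. Define isomorphisms $\iota_j:Q_j\to G_j$ by taking $\iota_1$ and $\iota_2$ to be identity maps and requiring $\iota_{j+1}=\iota_{j-1}\alpha_j(1)$. The map $\iota_{j+m}\iota_j\inv:G_j\to G_{j+m}$ depends only on the parity of $j$. Call it $\sigma$.

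From now on we use the $\iota_j$ as labels. A point of $Q_C$ becomes a sequence $x_j\in G_j$ with $x_{j+m}=\sigma(x_j)$. Each $\alpha_i(a)$ becomes an automorphism of $G_{i+1}$, with $\alpha_i(1)$ the identity and
\begin{equation}\label{E:shift}
\alpha_{i+m}(\sigma(a))=\sigma\,\alpha_i(a)\,\sigma\inv.
\end{equation}
The move at $i$ with \emph{parameter} $v\in G_{i+1}$ is
\begin{equation}\label{E:move}
(x_{i-1},x_{i+1})\mapsto\big(x_{i-1}\cdot\alpha_i(x_i)(v),\ v\inv x_{i+1}\big).
\end{equation}

\begin{lem}[Actions]\label{L:actions}
For every $i$, the map $\alpha_i$ is a homomorphism and $\alpha_i=\alpha_{i+2}$.
\end{lem}

\begin{proof}
For ease of notation let $i=1$. The coordinates $0,\ldots,4$ are distinct. Take a point of $M$ with $x_2=1$ and with arbitrary $x_1$ and $x_3$. Make the move at $3$ with parameter $v$, and then restore $x_2$ to $1$ by a move at $1$. The net effect is
$$
x_0\mapsto x_0\cdot\alpha_1(x_1)\alpha_3(x_3)(v),\qquad x_4\mapsto v\inv x_4 .
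$$
Since $x_2=1$, a move at $2$ can replace $(x_1,x_3)$ by any pair with the same product. We may make that move before or after the other two. The two outcomes are points of $M$ that agree except possibly at $0$, so they are equal. Therefore $\alpha_1(x_1)\alpha_3(x_3)$ depends only on $x_1x_3$.

Comparing $(x,1)$ with $(1,x)$ gives $\alpha_1=\alpha_3$. Comparing $(x,x')$ with $(xx',1)$ shows that this map is a homomorphism.
\end{proof}

So $G$ and $H$ act on each other. Write $\act{a}{b}$ for $\alpha_i(a)(b)$. Let $P$ be the quotient of the free product $G*H$ by the relations
$$
hgh\inv=\act{h}{g},\qquad ghg\inv=\act{g}{h}\qquad(g\in G,\ h\in H).
$$
The images of $G$ and $H$ are normal subgroups whose product is $P$, so $P$ is finite. By \eqref{E:shift}, $\sigma$ extends to an automorphism of $P$. By \eqref{E:move}, a move at $i$ preserves the product $x_{i-1}x_ix_{i+1}$ in $P$.

\begin{lem}[Words]\label{L:words}
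Two words $(x_1,\ldots,x_m)$ are joined by moves at $2,\ldots,m-1$ if and only if they have the same product in $P$. The groups $G$ and $H$ embed in $P$.
\end{lem}

\begin{proof}
Let $W$ be the set of classes of words under these moves. Let $G$ and $H$ act on words by
\begin{align*}
g\cdot(x_1,x_2,x_3,\ldots)&=(gx_1,x_2,x_3,\ldots),\\
h\cdot(x_1,x_2,x_3,\ldots)&=(\act{h}{x_1},hx_2,x_3,\ldots).
\end{align*}
By \eqref{E:move} both actions commute with the moves, so they descend to $W$. The relation $hg=(\act{h}{g})h$ already holds on words.

We check the other relation, $gh=h'g$ with $h'=\act{g}{h}$. Every class contains a word that begins $(1,1,x_3,x_4)$. The two sides send it to $(g,h,x_3,x_4)$ and $(\act{h'}{g},h',x_3,x_4)$. Put $v=\act{x_3\inv}{h}$. Moves at $3,2,3,2$, with parameters $v\inv,g\inv,v,g$, give
\begin{multline*}
(g,h,x_3,x_4)\to(g,1,x_3,vx_4)\to(1,1,gx_3,vx_4)\\
\to(1,h',gx_3,x_4)\to(\act{h'}{g},h',x_3,x_4).
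\end{multline*}
Thus $P$ acts on $W$.

Moves at $m-1,m-2,\ldots,2$ bring any word to the form
$$
(g,h,1,\ldots,1)=g\cdot h\cdot(1,\ldots,1),
$$
so the action is transitive. The product map $W\to P$ is equivariant and sends the class of $(1,\ldots,1)$ to $1$. Hence it is a bijection.

If $g\in G$ is trivial in $P$, then $(g,1,\ldots,1)$ is joined by moves to $(1,\ldots,1)=o_C$. It therefore lies in the same fiber of $M$, which forces $g=1$. The same argument applies to $(1,h,1,\ldots,1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:fibers}]
By Lemma \ref{L:words}, each fiber has the form $\{x: w\in Y\}$ for some $Y\subseteq P$, where $w=x_1\cdots x_m$. The fiber is a hypercube, so $Y$ meets every coset of $G$ and of $H$ exactly once.

Two kinds of move remain. A move at $m$ preserves $x_2\cdots x_{m+1}=x_1\inv w\,\sigma(x_1)$, and it changes $x_1$ to an arbitrary $x_1'$. So it replaces $w$ by $g\inv w\,\sigma(g)$, where $g=x_1x_1'{}\inv$ is arbitrary in $G$. A move at $m+1$ preserves
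$$
x_3\cdots x_{m+2}=(x_1x_2)\inv w\,\sigma(x_1x_2),
$$
and it changes $x_2$ to an arbitrary $x_2'$. So it replaces $w$ by $h\inv w\,\sigma(h)$, where $h=x_1x_2x_2'{}\inv x_1\inv$ is arbitrary in $H$.

Thus the orbits of all the moves correspond to the $\sigma$-classes, and $Y$ is a clasp. Finally, $[G,H]\neq1$ by \eqref{E:varies}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:structure}]
Sufficiency was proved in Section \ref{neck}. Let $M$ be critical, and apply Proposition \ref{P:fibers}. The clasp $Y_o$ of the fiber through $o$ contains $1$.

Suppose $m$ is even. For $g\in G$ we have $g\inv\sigma(g)\in Y_o\cap G=\{1\}$, and similarly for $H$. So $\sigma$ is the identity. If $y$ belongs to a clasp and $g\in G$, then $g\inv yg$ belongs to the same clasp and to the same coset of $G$, so it equals $y$. The same is true for $H$. Hence every clasp is central. If $V\neq C$, the fibers cover $Q_C$ and their clasps cover $P$. Then $P$ is abelian, which is false. So $V=C$, and $M$ has type (A) by Proposition \ref{P:neck}.

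Suppose $m$ is odd. By \eqref{E:orbit}, the clasp of each fiber is a single $\sigma$-class. If $V=C$, then again $M$ has type (A). Otherwise $N=m+1$. The $q$ fibers partition $Q_C$, so every $\sigma$-class is a clasp and the extra coordinate names the class. Then $M$ has type (B) by Proposition \ref{P:pendant}.
\end{proof}


\section{The possible orders}\label{orders}

We prove Theorem \ref{T:orders}. First we dispose of the equivalence in part (a). Let $G$ be nonabelian with nontrivial center, and suppose its order is cube-free. Then $G$ is not nilpotent, so $G/Z(G)$ is nonabelian. By Lemma \ref{L:frob}(b), $|G|$ is a proper multiple of some $ds$. Conversely, a group of each order listed in (a), nonabelian with nontrivial center, is obtained by multiplying a nonabelian group of order $p^3$, or $\bbF_d\rtimes\bbZ_s$, by a cyclic group.


\subsection{Constructions}\label{exist}

By Proposition \ref{P:neck} it suffices to give data with $[G,H]\neq1$ and a clasp that contains $1$ but is not a subgroup. The data depend only on the parity of the length.

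The first two examples have even length, hence odd arity. In both, $\sigma$ is the identity and $Y$ is central. Together they cover the orders in Theorem \ref{T:orders}(a).

\begin{exam}[Proper multiples]\label{X:multiple}
Let $K$ be $\bbF_d\rtimes\bbZ_s$, or a nonabelian group of order $s^3$ with $s$ prime. Let $\varphi:K\to\bbZ_s$ be a surjective homomorphism and let $c\geq2$. In $P=K\times\bbZ_{sc}$ take
$$
G=\{(k,z): z\equiv0 \bmod s\},\qquad H=\{(k,z): z\equiv\varphi(k) \bmod s\}.
$$
These are distinct normal subgroups of index $s$ and order $c|K|$. Both project onto $K$, so $[G,H]\neq1$. The set $Y=\{1\}\times\{0,1,\ldots,s-1\}$ is a transversal of both. It is not a subgroup, since $c\geq2$.
\end{exam}

\begin{exam}[Prime cubes, odd arity]\label{X:cubeodd}
Let $K$ be nonabelian of order $p^3$, and let $k\mapsto\bar k$ be the map onto $A=K/Z(K)$, written additively. In $P=K\times A$ take
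$$
G=K\times0,\qquad H=\{(k,\bar k):k\in K\}.
$$
Again $[G,H]\neq1$. For any function $\zeta:A\to Z(K)$, the set $Y=\{(\zeta(a),a):a\in A\}$ is a transversal of $G$ and of $H$. Let $\zeta$ equal $1$ everywhere except at one nonzero element. Since $|A|>2$, this $\zeta$ is not a homomorphism, so $Y$ is not a subgroup.
\end{exam}

The next three examples have odd length $m\geq5$, hence even arity. In each, $Y$ is the $\sigma$-class of $1$. They cover the orders in Theorem \ref{T:orders}(b), including the case $n=4$.

\begin{exam}[Even orders]\label{X:dihedral}
Let $q\geq4$ be even, and let $P$ be the dihedral group generated by a rotation $r$ of order $q$ and a reflection $f$. Take
$$
G=\langle r^2,f\rangle,\qquad H=\langle r^2,rf\rangle,\qquad \sigma(r)=r,\quad \sigma(f)=rf.
$$
Then $Y=\{1,r\inv\}$, which is a transversal of both subgroups. Because $r^2\neq1$, the set $Y$ is not a subgroup and $f$ does not commute with $rf$.
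\end{exam}

\begin{exam}[Prime cubes, even arity]\label{X:cubeeven}
Let $p$ be an odd prime, and let $\omega$ be the determinant form on $\bbF_p^2$. Give $P=\bbF_p^2\times\bbF_p^2\times\bbF_p$ the product
$$
(a,b,c)(a',b',c')=\big(a+a',\ b+b',\ c+c'+\omega(a,b')+\omega(b,a')\big).
$$
Let $G$ and $H$ be given by $b=0$ and by $a=0$, and let $\sigma(a,b,c)=(b,a,c)$. The commutator of $(a,0,0)$ and $(0,b,0)$ is $(0,0,2\omega(a,b))$, so $[G,H]\neq1$. The class of $1$ is $Y=\{(a,-a,0)\}$, a transversal of both subgroups. The product of $(a,-a,0)$ and $(a',-a',0)$ has last entry $-2\omega(a,a')$, so $Y$ is not a subgroup.

This gives order $p^3$. For a multiple of $p^3$, take the direct product of each of $P$, $G$, $H$ with a cyclic group on which $\sigma$ acts trivially, and keep the same $Y$.
\end{exam}

\begin{exam}[Two Frobenius pairs]\label{X:two}
Suppose $de\lcm(s,t)$ divides $q$. Let $K$ be the direct product of $\bbF_e\rtimes\bbZ_t$ and a cyclic group, with $|K|=q/d$. It is nonabelian and has a quotient $\bbZ_s$, through which it acts by scalars on $D=\bbF_d$. Let $P=D\rtimes(K\times K)$, with both factors acting in this way. Take
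$$
G=D\rtimes(K\times1),\qquad H=D\rtimes(1\times K),
$$
and let $\sigma$ fix $D$ and exchange the two factors. Then $[G,H]\geq D$. The class of $1$ is $Y=\{(k\inv,k):k\in K\}$, a transversal of both subgroups. It is not a subgroup because $K$ is nonabelian.
\end{exam}

Type (B) contributes no further orders, but it does occur.

\begin{exam}[A pendant]\label{X:pendant}
Take $P$, $G$, $H$ as in Example \ref{X:cubeodd} with $p=2$. The automorphism $\sigma(k,a)=(k,a+\bar k)$ exchanges $G$ and $H$. The $\sigma$-class of $(y,b)$ is
$$
(y,b)\cdot\{([y,k],\bar k):k\in K\}.
$$
It is a coset of a subgroup of order $4$, and it is a transversal of $G$ and of $H$. So type (B) occurs in order $8$ for every odd $n\geq5$.
\end{exam}


\subsection{Restrictions}\label{nonexist}

We apply Theorem \ref{T:structure}. Throughout, $D=G\cap H$, so that $1\neq[G,H]\leq D$.

\begin{proof}[Necessity for odd $n$]
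We show that $G$ is nonabelian and has nontrivial center.

In type (A) the length is even and $Y$ is central, so $P=G\,Z(P)$. If $G$ were abelian it would be central, contrary to $[G,H]\neq1$. If $Z(G)=1$, then $Z(P)$ has at most one element in each coset of $G$. That forces $Y=Z(P)$, which is a subgroup and so is excluded.

In type (B), let $\delta\in D$ and $y\in P$. The element $\delta\inv y\,\sigma(\delta)$ lies in the same $\sigma$-class as $y$ and in the same coset of $G$, so it equals $y$. Thus $y\inv\delta y=\sigma(\delta)$ for all $y$, and $D$ is central. Hence $Z(G)\neq1$. By Lemma \ref{L:coset} the class of $1$ is a normal subgroup $R$ with $P=G\times R$. Once more, if $G$ were abelian it would be central.
\end{proof}

\begin{proof}[Necessity for even $n$]
The quasigroup has type (A) and odd length. We have $q\neq2$, since a normal subgroup of order $2$ is central. So we may assume that $q$ is odd and cube-free, and we must find two Frobenius pairs.

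Put $y(u)=u\inv\sigma(u)$. Then $Y=y(P)$, and
\begin{equation}\label{E:cocycle}
y(uu')=u'{}\inv y(u)\,u'\cdot y(u').
\end{equation}
So $R=\langle Y\rangle$ is normal. Let $F$ be the fixed subgroup of $\sigma$. Since $|P:F|=|Y|=|P:G|$, it has order $q$.

For $\delta\in D$ we have $y(\delta)\in Y\cap G=\{1\}$, so $D\leq F$. As $\sigma$ exchanges $G$ and $H$, it follows that $F\cap G=F\cap H=D$. Because $\sigma$ fixes $u\delta u\inv$, each $y(u)$ commutes with $\delta$. Hence $R$ centralizes $D$.

The subgroup $F/D$ is the graph of an isomorphism between the factors of $P/D=G/D\times H/D$. So we may write $P/D=K\times K$ with $F/D$ as the diagonal. Then $\sigma$ acts on $P/D$ by exchanging the two entries, and $Y$ maps bijectively onto $\{(k\inv,k):k\in K\}$.

\emph{Step 1. $K$ is nonabelian.}
Suppose it is abelian. By \eqref{E:cocycle}, $F$ normalizes $Y$. Since $Y$ injects into the abelian group $P/D$, it follows that $F$ centralizes $Y$ and hence $R$. As $|K|$ is odd, the diagonal and the image of $Y$ generate $K\times K$, so $P=FR$.

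The subgroup $R\cap D$ is central in $R$, with quotient isomorphic to $K$. So $R$ is nilpotent. Its order divides $q$ and is therefore cube-free, so $R$ is abelian. Thus $R$ is central in $P$. Now \eqref{E:cocycle} says that $y$ is a homomorphism. Then $Y$ is a subgroup, a contradiction.

\emph{Step 2. $D$ is not central in $G$.}
Suppose it is. Applying $\sigma$ shows that $D$ is central in $P$. Then $\beta(k,k')=[g,\sigma(g')]$, where $g,g'\in G$ lift $k,k'\in K$, defines a map $K\times K\to D$ that is a homomorphism in each variable. Since $\sigma$ fixes $D$ and $\sigma^2$ is trivial modulo $D$,
$$
\beta(k,k')=[\sigma(g),g']=\beta(k',k)\inv.
$$
The map $\beta$ factors through $K/K'$ in each variable, and it is nontrivial because $[G,H]\neq1$. So it is nontrivial on some Sylow $p$-subgroup of $K/K'$, and then $p$ divides $|D|$. As $q$ is cube-free, that Sylow subgroup has order $p$. For a generator $k$ we have $\beta(k,k)^2=1$, so $\beta(k,k)=1$ because $q$ is odd. This is a contradiction.

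\emph{Step 3. The two pairs.}
By Step 1 and Lemma \ref{L:frob}(b), there is a Frobenius pair $(e,t)$ such that $e$ divides $|K'|$ and $t$ divides $|K|$. If $D$ is nonabelian, the same lemma gives a pair $(d,s)$ such that $ds$ divides $|D|$. Then $dset$ divides $q$ and we are done.

Let $D$ be abelian. The image of $R$ in $K\times K$ is normal and contains every $(k\inv,k)$. Taking commutators with $K\times1$ shows that it contains $K'\times1$. Since $RD$ centralizes $D$, the group $G$ acts on $D$ through $K/K'$. By Step 2, some element of $K/K'$, whose order is a power of a prime $s$, acts nontrivially on a Sylow $p$-subgroup of $D$. If $s=p$, that subgroup has order at least $p^2$ and $p^3$ divides $q$. So $s\neq p$, and Lemma \ref{L:frob}(a) gives a Frobenius pair $(d,s)$ with $d$ dividing $|D|$.

Now $se$ divides $|K:K'|\,|K'|=|K|$. Either $t=s$, or $t$ is prime to $se$. In both cases $e\lcm(s,t)$ divides $|K|$. Therefore $de\lcm(s,t)$ divides $|D|\,|K|=q$.
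\end{proof}

This completes the proof of Theorem \ref{T:orders}. One consequence is that the result of Krotov and Potapov on prime orders extends, for $n\geq5$, to many composite orders.

\begin{cor}\label{C:chain}
Let $n\geq5$. An irreducible $n$-ary quasigroup of order $q$ has an irreducible $(n-1)$-ary retract in each of the following cases.
\begin{enumerate}
\item[(a)] $q$ is odd and every group of order $q$ is abelian.
\item[(b)] $q$ is a product of two primes, possibly equal, and $q$ or $n$ is odd.
\end{enumerate}
\end{cor}


\section{Postscript}\label{ps}

\subsection{Arity four}

The classification does not cover $n=4$, for two reasons. With five coordinates, fixing two leaves a binary quasigroup, which never factors; so the graph in Proposition \ref{P:circle} is complete and carries no information. Also, the retract in Lemma \ref{L:groups} would have only three coordinates, which leaves no room for crossing chords. The necklaces of length five give critical quasigroups in all the orders of Theorem \ref{T:orders}(b), and prime orders are excluded by \cite{KP}. The other odd orders are undecided, the least being $9$.

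\begin{prob}\label{Pr:four}
Is there a critical $4$-ary quasigroup that is not a necklace? Is there one of order $9$?
\end{prob}

\subsection{Two circular orders}

A simple necklace shows how criticality arises. Let $m\geq5$ be odd and let $K$ be a nonabelian group. Take the direct product of the two hypercubes defined over $K$ by
$$
x_1x_2x_3\cdots x_m=1 \qquad\text{and}\qquad x_1x_3\cdots x_m\,x_2x_4\cdots x_{m-1}=1 .
$$
Each factor is a group expansion of a circle, and it extends to every chord of that circle. But the two circles order the variables differently, and they have no chord in common until a variable is fixed. The product is the necklace with $P=K^3$, in which $G$ and $H$ share the first factor and $\sigma$ exchanges the other two. It is critical although both its factors are iterated groups.


\end{document}
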